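\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[hyperindex,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

\title[Blaschke Products in Hardy-Sobolev Spaces]{Blaschke Products in Hardy-Sobolev Spaces:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30J10; Secondary 30H10}
\keywords{Blaschke product, Hardy space, Poisson kernel, Stolz angle}

\begin{abstract}
For $1/2<p<1$, Gr\"ohn and Nicolau characterized the Blaschke products with derivative in $H^p$
by their sublevel sets and by their zeros in Stolz angles. We give a short self-contained proof,
in which the two difficult implications come down to a change of variables and a telescoping sum.
\end{abstract}

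\maketitle

\section{Introduction and results}

Write $\D$ for the open unit disc, $m$ for area measure, and $\sigma$ for arc length on $\partial\D$,
normalized to have total mass one. For $0<p<\infty$, a function $f$ holomorphic in $\D$ is in the
Hardy space $H^p$ when
\begin{equation*}
  \nm{f}_{H^p}^p=\sup_{0<r<1}\int_{\partial\D}|f(r\zeta)|^p\,d\sigma(\zeta)
\end{equation*}
is finite. A finite or infinite sequence $\{z_n\}\subset\D$ with $\sum_n(1-|z_n|)<\infty$ determines,
up to a unimodular constant, the Blaschke product
\begin{equation*}
  B(z)=\prod_n\frac{|z_n|}{z_n}\,\frac{z_n-z}{1-\overline{z}_nz},\quad z\in\D,
\end{equation*}
where $|z_n|/z_n$ is read as $1$ if $z_n=0$. Zeros are always listed with multiplicity.

The question of when $B'\in H^p$ was studied by Protas \cite{P:1973} and by Ahern and Clark
\cite{AC:1974}. Fix $1/2<p<1$. Protas showed that the condition $\sum_n(1-|z_n|)^{1-p}<\infty$ is
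sufficient. It is not necessary, but by a theorem of Ahern \cite[Theorem~6.2]{A:1979} it becomes so if
the zeros are replaced by the preimages of a suitable point of $\D$. Gr\"ohn and Nicolau
\cite[Theorem~1]{GN:2017} found two geometric characterizations. For $0<c<1$ and $1<\alpha<\infty$, put
\begin{equation*}
  I_B(c)=\int_{\{z\in\D\,:\,|B(z)|<c\}}\frac{dm(z)}{(1-|z|)^{1+p}},
  \qquad
  F_{\alpha,B}(\zeta)=\sum_{z_n\in\Gamma_\alpha(\zeta)}\frac{1}{1-|z_n|},
\end{equation*}
where $\Gamma_\alpha(\zeta)=\{z\in\D:|z-\zeta|<\alpha(1-|z|)\}$ is the Stolz angle at
$\zeta\in\partial\D$. The aim of this note is to give a simple proof of their theorem.

\begin{theorem}[Gr\"ohn and Nicolau]\label{thm:main}
Suppose that $1/2<p<1$ and $1<\alpha<\infty$. For a Blaschke product $B$, each of the following
statements implies the other two:
\begin{enumerate}
\item[\rm (a)] $B'\in H^p$;
\item[\rm (b)] $I_B(c)<\infty$ for some $0<c<1$;
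\item[\rm (c)] $F_{\alpha,B}\in L^p(\partial\D)$.
\end{enumerate}
More precisely, for every $0<c<1$ there are positive constants $C_1=C_1(c,p)$ and $C_2=C_2(\alpha,p)$
such that all Blaschke products $B$ satisfy
\begin{gather}
  C_1^{-1}\,I_B(c)^{1/p}\leq\nm{B'}_{H^p}\leq C_1\,I_B(c)^{1/p},\label{eq:ab}\\
  C_2^{-1}\,\nm{F_{\alpha,B}}_{L^p(\partial\D)}\leq\nm{B'}_{H^p}
  \leq C_2\,\nm{F_{\alpha,B}}_{L^p(\partial\D)},\label{eq:ac}
\end{gather}
infinite values being allowed.
\end{theorem}

The difficulty lies in the two upper bounds for $\nm{B'}_{H^p}$. In \cite{GN:2017}, the one in
\eqref{eq:ab} is obtained by cutting $\D$ into small hyperbolic squares, building an auxiliary Blaschke
product and applying the Julia--Carath\'eodory theorem. Reijonen and Sugawa \cite[Section~6]{RS:2019}
gave a different route to the equivalence of (a) and (b), through Cohn's approximating Blaschke
products. The upper bound in \eqref{eq:ac} is proved in \cite{GN:2017} by a stopping time decomposition
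of the zeros, dyadic counting and a second auxiliary product. As noted there, it also follows from an
inequality of Luecking \cite[Proposition~1]{L:1991}, which rests on the atomic decomposition of tent
spaces. One may instead appeal to the sharp change of angle in tent spaces \cite{Au:2011}, again proved
with atoms, or to the vector-valued maximal theorem of Fefferman and Stein \cite{FS:1971}.

The proof below needs no decomposition, maximal function or interpolation. It is enough to treat finite
products, for which $|B'|$ is, on $\partial\D$, the sum of the Poisson kernels $P_{z_n}$. To get the
upper bound in \eqref{eq:ab}, we average Protas' estimate over the Frostman shifts of $B$ and change
variables. For \eqref{eq:ac}, which is the main point of this note, we order the zeros by increasing
modulus and write
\begin{equation*}
  \int_{\partial\D}|B'|^p\,d\sigma=\sum_n\int_{\partial\D}P_{z_n}\,|B'|^{p-1}\,d\sigma.
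\end{equation*}
As $p-1<0$, each term calls only for a \emph{lower} bound on $|B'|$, and the triangle inequality
provides one. It shows that the $n$th term is at most a constant times the amount by which
$\int F_{\alpha,B}^p\,d\sigma$ grows when $z_n$ is added to $z_1,\dotsc,z_{n-1}$. These amounts telescope.

Several ingredients are borrowed. Passing to Frostman shifts is the idea behind Ahern's theorem, and
averages over the shifts are used in \cite[Section~3]{RS:2019}. The summation by parts in the last step
is a standard device for dyadic Wolff-type inequalities; see \cite{COV:2004} and
\cite[Section~3]{V:2020}. For the lower bound in \eqref{eq:ab} we use the radial argument that Ivrii
and Nicolau \cite[Section~4.2]{IN:2024} apply to singular inner functions, and for the lower bound in
\eqref{eq:ac} the kernel comparison from \cite{GN:2017}.

Section~\ref{sec:aux} records some classical estimates and the reduction to finite products.
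Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}

From now on $1/2<p<1$. We use three textbook facts about Hardy spaces \cite[Chapter~II]{G:2007}:
functions in $H^p$ have finite radial limits almost everywhere; those of a Blaschke product are
unimodular almost everywhere; and $\nm{f}_{H^p}=\nm{f}_{L^p(\partial\D)}$ if $f$ is holomorphic
in a neighbourhood of $\overline{\D}$.

Let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for $z\in\D$ and $\zeta\in\partial\D$. Note that
\begin{equation}\label{eq:triangle}
  |1-w|\leq|1-rw|+(1-r)\leq2\,|1-rw|,\quad|w|\leq1,\quad0\leq r\leq1.
\end{equation}
In particular, $|e^{i\theta}-r|\geq\max\{1-r,|\theta|/\pi\}$ for $|\theta|\leq\pi$. With
$\delta=1-|z|$, a rotation therefore gives
\begin{equation}\label{eq:kernel}
  \int_{\partial\D}P_z^p\,d\sigma
  \leq(2\delta)^p\int_0^\infty\frac{dt}{\max\{\delta,t\}^{2p}}
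  \leq A_p\,(1-|z|)^{1-p},\qquad A_p=\frac{4}{2p-1}.
\end{equation}
The hypothesis $p>1/2$ enters the proof only through this estimate.

If $B$ is a finite Blaschke product, logarithmic differentiation yields
\begin{equation}\label{eq:der}
  \frac{\zeta B'(\zeta)}{B(\zeta)}=\sum_nP_{z_n}(\zeta)=|B'(\zeta)|,\quad\zeta\in\partial\D,
\end{equation}
while the product rule and \eqref{eq:triangle} yield
\begin{equation}\label{eq:radial}
  |B'(r\zeta)|\leq\sum_n\frac{1-|z_n|^2}{|1-r\overline{z}_n\zeta|^2}\leq4\,|B'(\zeta)|,
  \quad0\leq r\leq1,\quad\zeta\in\partial\D.
\end{equation}

The assertion about derivatives in the next lemma goes back to Frostman \cite{F:1942} and to Ahern and
Clark \cite{AC:1974}. We include its proof.

\begin{lemma}\label{lemma:finite}
Let $B$ be an infinite Blaschke product and $B_N$ the product of its first $N$ factors. As $N\to\infty$,
\begin{equation*}
  I_{B_N}(c)\to I_B(c),\quad
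  \nm{F_{\alpha,B_N}}_{L^p(\partial\D)}\to\nm{F_{\alpha,B}}_{L^p(\partial\D)},\quad
  \nm{B_N'}_{H^p}\to\nm{B'}_{H^p},
\end{equation*}
where the limits may be infinite.
\end{lemma}

\begin{proof}
Since $|B_N|$ decreases to $|B|$ and $F_{\alpha,B_N}$ increases to $F_{\alpha,B}$, the first two limits
follow by monotone convergence. Since $B_N'\to B'$ locally uniformly,
$\nm{B'}_{H^p}\leq\liminf_N\nm{B_N'}_{H^p}$. It remains to check that
$\nm{B_N'}_{H^p}\leq\nm{B'}_{H^p}$, and for this we may assume $B'\in H^p$. At almost every
$\zeta\in\partial\D$, the function $B$ has a unimodular radial limit and $B'$ has a finite radial limit
$B'(\zeta)$. At such a point,
\begin{equation*}
  \frac{1-|B_N(r\zeta)|}{1-r}\leq\frac{1-|B(r\zeta)|}{1-r}\leq\frac{1}{1-r}\int_r^1|B'(s\zeta)|\,ds.
\end{equation*}
As $r\to1^-$, the left side tends to $|B_N'(\zeta)|$ by \eqref{eq:der}, and the right side tends to
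$|B'(\zeta)|$. Thus $|B_N'|\leq|B'|$ almost everywhere on $\partial\D$, and Fatou's lemma gives the
required inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The equivalences follow from \eqref{eq:ab} and \eqref{eq:ac}. By Lemma~\ref{lemma:finite}, it suffices
to prove these estimates for finite Blaschke products, with constants that do not depend on the
product. If $B$ is constant, all the quantities involved vanish. So let $B$ have zeros
$z_1,\dotsc,z_N$, where $N\geq1$.

\subsection*{Proof of \eqref{eq:ab}}

Integrating \eqref{eq:radial} along a radius gives $1-|B(r\zeta)|\leq4(1-r)|B'(\zeta)|$. Hence
$|B(r\zeta)|<c$ forces $1-r>t(\zeta)$, where $t(\zeta)=(1-c)/(4|B'(\zeta)|)$. In polar coordinates,
\begin{equation*}
  I_B(c)\leq2\pi\int_{\partial\D}\int_{t(\zeta)}^\infty\frac{dt}{t^{1+p}}\,d\sigma(\zeta)
  =\frac{2\pi}{p}\left(\frac{4}{1-c}\right)^p\nm{B'}_{H^p}^p.
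\end{equation*}

For the opposite estimate, let $|a|<c$ and $\tau_a(w)=(a-w)/(1-\overline{a}w)$. Then $\tau_a\circ B$ is
a finite Blaschke product whose zeros are the solutions of $B(z)=a$, and
$|\tau_a'|\geq(1-|a|)/(1+|a|)\geq(1-c)/2$ on $\overline{\D}$. Apply \eqref{eq:der} to $\tau_a\circ B$,
and use the subadditivity of $t\mapsto t^p$ and \eqref{eq:kernel}, to obtain
\begin{equation*}
  \left(\frac{1-c}{2}\right)^p\nm{B'}_{H^p}^p
  \leq\int_{\partial\D}\bigg(\sum_{B(z)=a}P_z\bigg)^pd\sigma
  \leq A_p\sum_{B(z)=a}(1-|z|)^{1-p}.
\end{equation*}
Now integrate over $|a|<c$ with respect to $dm(a)$. The non-univalent change of variables $a=B(z)$,
whose Jacobian is $|B'(z)|^2$, and Cauchy's estimate $|B'(z)|\leq(1-|z|)^{-1}$ give
\begin{equation*}
  \pi c^2\left(\frac{1-c}{2}\right)^p\nm{B'}_{H^p}^p
  \leq A_p\int_{\{|B|<c\}}(1-|z|)^{1-p}\,|B'(z)|^2\,dm(z)\leq A_p\,I_B(c).
\end{equation*}
This proves \eqref{eq:ab}.

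\subsection*{Proof of \eqref{eq:ac}}

Put $\delta_n=1-|z_n|$, and number the zeros so that $\delta_1\geq\dotsb\geq\delta_N$. Define
\begin{equation*}
  J_n=\{\eta\in\partial\D:|\eta-z_n|<\alpha\delta_n\},\qquad
  F_n=\sum_{k=1}^n\frac{\chi_{J_k}}{\delta_k},
\end{equation*}
so that $F_0=0$ and $F_N=F_{\alpha,B}$. The set $J_n$ contains every $e^{i\theta}$ with
$|\theta-\arg z_n|<(\alpha-1)\delta_n$, any argument being allowed if $z_n=0$. Therefore
\begin{equation}\label{eq:arc}
  \sigma(J_n)\geq\kappa\,\delta_n,\qquad\kappa=\min\{1,(\alpha-1)/\pi\}.
\end{equation}
On $J_n$ we have $P_{z_n}\geq1/(\alpha^2\delta_n)$. By \eqref{eq:der},
$F_{\alpha,B}\leq\alpha^2|B'|$ on $\partial\D$, which gives the lower bound in \eqref{eq:ac}.
The upper bound takes two steps.

\subsubsection*{Step 1.}
We claim that, for each $n$,
\begin{equation}\label{eq:key}
  |B'(\zeta)|\geq\frac{\delta_nP_{z_n}(\zeta)}{18\alpha^2}\,F_n(\eta),
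  \quad\zeta\in\partial\D,\quad\eta\in J_n.
\end{equation}
Let $k\leq n$ be an index for which $\eta\in J_k$. Then $|z_n-z_k|\leq|z_n-\eta|+|\eta-z_k|\leq2\alpha\delta_k$.
Since $\delta_k\geq\delta_n$ and $|\zeta-z_n|\geq\delta_n$,
\begin{equation*}
  \frac{|\zeta-z_k|}{\delta_k}\leq\frac{|\zeta-z_n|}{\delta_n}+2\alpha
  \leq3\alpha\,\frac{|\zeta-z_n|}{\delta_n}.
\end{equation*}
Consequently,
\begin{equation*}
  P_{z_k}(\zeta)\geq\frac{\delta_k}{|\zeta-z_k|^2}
  \geq\frac{1}{9\alpha^2}\,\frac{\delta_n^2}{|\zeta-z_n|^2}\,\frac{1}{\delta_k}
  \geq\frac{\delta_nP_{z_n}(\zeta)}{18\alpha^2}\,\frac{1}{\delta_k}.
\end{equation*}
Summing over these $k$ and using \eqref{eq:der}, we get \eqref{eq:key}.

\subsubsection*{Step 2.}
Set $M=(18\alpha^2)^{1-p}A_p$. Raise \eqref{eq:key} to the negative power $p-1$, multiply by
$P_{z_n}(\zeta)$ and integrate in $\zeta$. By \eqref{eq:kernel}, for every $\eta\in J_n$,
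\begin{align*}
  \int_{\partial\D}P_{z_n}|B'|^{p-1}\,d\sigma
  &\leq(18\alpha^2)^{1-p}\,F_n(\eta)^{p-1}\,\delta_n^{p-1}\int_{\partial\D}P_{z_n}^p\,d\sigma\\
  &\leq M\,F_n(\eta)^{p-1}.
\end{align*}
On $J_n$ we have $F_n-F_{n-1}=1/\delta_n$, so the concavity of $t\mapsto t^p$ gives
$F_n^p-F_{n-1}^p\geq p\,F_n^{p-1}/\delta_n$ there. Off $J_n$ we have $F_n=F_{n-1}$. Averaging the last
display over $\eta\in J_n$ and using \eqref{eq:arc}, we find
\begin{equation*}
  \int_{\partial\D}P_{z_n}|B'|^{p-1}\,d\sigma
  \leq\frac{M}{\kappa}\int_{J_n}\frac{F_n^{p-1}}{\delta_n}\,d\sigma
  \leq\frac{M}{\kappa p}\int_{\partial\D}\big(F_n^p-F_{n-1}^p\big)\,d\sigma.
\end{equation*}
Sum over $n=1,\dotsc,N$. By \eqref{eq:der} the left sides add up to $\nm{B'}_{H^p}^p$, and the right
sides telescope. Hence
\begin{equation*}
  \nm{B'}_{H^p}^p\leq\frac{M}{\kappa p}\int_{\partial\D}F_{\alpha,B}^p\,d\sigma.
\end{equation*}
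As $M$ and $\kappa$ depend only on $\alpha$ and $p$, this establishes \eqref{eq:ac} and, with it,
Theorem~\ref{thm:main}.\qed

\end{document}
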